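\documentclass{amsart}
\usepackage{amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cO{\mathcal{O}}
\def\cX{\mathcal{X}}
\def\G{\mathbf{G}}
\def\bU{\mathbf{U}}
\def\one{\mathbf{1}}
\def\sd{\mathbin{\triangle}}

\begin{document}
\title[Depth functions that determine the law of a random network]{Depth functions that determine the law of a Random Network with distinguishable nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A depth function is most useful in nonparametric statistics when it determines the distribution. For labeled networks this property has been claimed for the $L^1$--depth of the edit distance. We show that the claim is false, and we recover the property with the depth of order $k$, which is based on the expected distance to the nearest of $k$ networks. For equal edit costs, order three is necessary and sufficient. If the $m$ possible links have $r$ distinct costs, order $\min(r+2,m)$ is sufficient, and this is sharp. For arbitrary costs, the order needed is bounded in terms of the ratio of the largest cost to the smallest, whatever the number of nodes. For every distance between networks, the order needed is at most $m+\frac12\log_2(m+1)$, which is optimal up to the logarithmic term. We also give an inversion formula, a stability inequality of optimal order and a two sample test.
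\end{abstract}

\maketitle

\section{Introduction}

Samples of networks on a common set of labeled nodes are now routine in neuroscience, finance and the social sciences. Much of the interest of such data lies in the dependence between links. Two populations can have the same frequency for every link and still differ in which links occur together. A nonparametric summary of a population should be able to see this difference.

\citet{fff} developed statistical methods for such samples from the edit distance $d$ and the depth $D(H)=m-\E\, d(\G,H)$, where $m$ is the number of possible links. Their Proposition 2 states that this depth determines the law of the random network $\G$. The proof applies the invertibility of Euclidean distance matrices \citep{auer} to an $L^1$ distance. However, $L^1$ distance matrices are known to be singular in general \citep{dyn}, and the statement is false: the depth retains only the probability of each single link. For the purpose of clustering, the same paper defines a \textit{depth of order $k$}, in which $H$ is replaced by the nearest of $k$ networks. We study whether this depth determines the law.

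Earlier characterization results belong to two groups. The first concerns continuous spaces. Half--space depth does not determine the distribution \citep{nagy}, whereas in separable Hilbert spaces the expected distance does \citep{lyons}, and so does the spatial depth \citep{gk}. The work closest to ours is that of \citet{lp} on the quantization error, which is the analogue of the depth of order $k$. They prove that it determines a law on a finite dimensional normed space once $k$ exceeds a covering number of the unit sphere, and that $k=2$ suffices for the squared Hilbert distance. In geodesic spaces, \citet{acl} recover a finitely supported measure from its Wasserstein distances to two--point measures. These arguments rely on moving or rescaling the centers continuously, which cannot be done with networks.

The results of the second group apply to networks, but they change the summary. One can transform the distance, for instance to $d^{\,\beta}$ with $0<\beta<1$ \citep{lw,lyons}. One can also record whole distributions instead of means, either of projections \citep{fmr} or of distances to anchor points \citep{lopes}. As far as we know, it has not been established how many centers are needed when only mean edit distances are recorded. We consider the following questions.
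\begin{enumerate}
\item[(a)] Given an edit distance.
\begin{enumerate}
\item[1.] Which order of the depth determines the law?
\item[2.] Does this order have to grow with the number of nodes?
\item[3.] Can the law be recovered explicitly and stably?
\end{enumerate}
\item[(b)] Given any other distance between networks, which order is enough?
\end{enumerate}

For equal costs the answer to the first question is three, and Theorem \ref{explicit} gives the exact worst case for each number of distinct costs. Theorem \ref{free} answers the second question in the negative for all costs in a fixed range. Theorem \ref{stable} shows that the recovery from order three loses only a factor of order $\sqrt m$, whereas every bounded transformation of the distance to a single center loses an exponential factor. Theorem \ref{general} answers (b). The proofs are collected in the Appendix.

\section{Probability and network framework}

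We fix $n\geq3$ labeled nodes and let $E$ be the set of the $m=n(n-1)/2$ possible links. A network is identified with its set of links, and $\cG$ is the family of all subsets of $E$. Random elements are written in boldface.

\subsection{The edit distance}
Each link $e$ has a cost $c_e>0$, and $c(A)=\sum_{e\in A}c_e$. For networks $G,H$ and a nonempty family $\cH\subset\cG$ we put
$$
d(G,H)=c(G\sd H),\qquad d(G,\cH)=\min_{H\in\cH}d(G,H),\qquad G\sd\cH=\{G\sd H:H\in\cH\},
$$
where $\sd$ is the symmetric difference. The extreme costs are $c_{\min}$ and $c_{\max}$. We denote by $r$ the number of distinct values of the costs, and by $\Lambda$ the sum of these $r$ values divided by $c_{\min}$. By \textit{equal costs} we mean $c_e=1$ for all $e$.

\subsection{Parities}
For $S\subset E$ let $\chi_S(G)=(-1)^{|G\cap S|}$. These functions form an orthonormal basis with respect to the uniform law on $\cG$. A law $\mu$ is therefore determined by the numbers $\hat\mu(S)=\E_\mu\chi_S(\G)$. For $S\neq\emptyset$ we will often use the two laws
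\begin{equation}\label{pm}
\mu_S^{\pm}(G)=2^{-m}\bigl(1\pm\chi_S(G)\bigr).
\end{equation}
Their supports are disjoint, and their parities differ only at $S$.

\section{Depth of order $k$}

\begin{definition}
The \textit{depth of order $k$} of a law $\mu$ is the function
$$
D_k^\mu(\cH)=m-\E_\mu\, d(\G,\cH),\qquad 1\leq|\cH|\leq k.
$$
The \textit{determining order} $\kappa$ is the least $k$ such that $D_k^\mu=D_k^\nu$ implies $\mu=\nu$.
\end{definition}

The function $D_k^\mu$ is the clustering criterion of \citet{fff}, and $D_1^\mu$ is their $L^1$--depth. One value of its empirical version is computed from $\ell$ observations in $O(k\ell n^2)$ operations.

\subsection{Orders one and two}
The first two orders lose information for every choice of costs.

\begin{proposition}[Information in the first two orders]\label{low}
Let $\mu,\nu$ be laws on $\cG$.
\begin{enumerate}
\item[a)] $D_1^\mu=D_1^\nu$ if and only if each link has the same probability under $\mu$ and $\nu$.
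\item[b)] If the link probabilities agree and the unordered pair $\{\G,E\setminus\G\}$ has the same law under $\mu$ and $\nu$, then $D_2^\mu=D_2^\nu$. For equal costs the converse holds.
\end{enumerate}
In particular, $\kappa\geq3$.
\end{proposition}

\begin{example}
The Erd\H{o}s--R\'enyi model with parameter $p$ has the same $L^1$--depth as the network that is complete with probability $p$ and empty otherwise.
\end{example}

\begin{example}
Take three nodes and equal costs. Let $\mu$ be uniform on the networks with an even number of links, and $\nu$ uniform on the others. Then $D_2^\mu=D_2^\nu$. If $\cH$ consists of the three networks with one link, then $\E_\mu d(\G,\cH)=1$ and $\E_\nu d(\G,\cH)=1/2$.
\end{example}

\subsection{Orders that determine the law}
Write $\phi=(1+\sqrt5)/2$.

\begin{theorem}[Determining order of the edit distance]\label{explicit}
For all positive costs,
$$
3\leq\kappa\leq\min\{\,r+2,\ m,\ 4+\log_\phi\Lambda\,\}.
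$$
In particular, $\kappa=3$ for equal costs. For every $n\geq3$ and $1\leq r\leq m$ there are costs with $r$ distinct values such that $\kappa=\min\{r+2,m\}$ and $\Lambda<2^{r+1}$.
\end{theorem}

Thus the bound $\min\{r+2,m\}$ cannot be improved for any $r$ and $n$, and the logarithmic bound is optimal up to a constant factor. For integer costs not exceeding $W$, order $4+2\log_\phi W$ is enough.

Costs are often real numbers, such as lengths, and may then all be different. If they lie in a fixed range, Theorem \ref{explicit} gives $\kappa=O(\log n)$. The dependence on $n$ can be removed.

\begin{theorem}[The order does not grow with the network]\label{free}
For every $\rho\geq1$ there is a finite $k_0(\rho)$ such that $\kappa\leq k_0(\rho)$ for every number of nodes and all costs with $c_{\max}/c_{\min}\leq\rho$. Any such bound satisfies $k_0(\rho)>1+\log_2\rho$.
\end{theorem}

If a logarithmic order is allowed, the probability of a given network can be read from few values of the depth. For equal costs, $O(m^{3/4})$ values suffice.

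\begin{proposition}[Inversion formula]\label{inversion}
Let $\Delta=c(E)/c_{\min}$. There are explicit families $\cI,\cO\subset\cG$, depending only on the costs, with $k=|\cI|+|\cO|\leq3+\log_\phi\Delta$, such that for every law $\mu$ and every network $G$,
$$
\mu(G)=\frac1{c_{\min}}\sum_{\cJ\subset\cI}(-1)^{|\cJ|+1}D_k^\mu\bigl(G\sd(\cO\cup\cJ)\bigr).
$$
The sum has at most $3\Delta^{3/4}$ terms.
\end{proposition}

\section{Stability and Hypothesis Testing}

In this section the costs are equal. Since a depth is estimated with error, we need to know how much two laws can differ when their depths are close.

\begin{theorem}[Stability of the depth of order three]\label{stable}
\hfill
\begin{enumerate}
\item[a)] For all laws $\mu,\nu$ and all $S\subset E$,
$$
|\hat\mu(S)-\hat\nu(S)|\leq6\sqrt{|S|}\;\|D_3^\mu-D_3^\nu\|_\infty.
$$
\item[b)] For $S=E$, the factor $6\sqrt m$ cannot be replaced by a number smaller than $\sqrt m$.
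\item[c)] For every function $\psi:\{0,\dots,m\}\to[-1,1]$ there are laws $\mu,\nu$ and a set $S$ with $|\hat\mu(S)-\hat\nu(S)|=2$ and
$$
\max_{H\in\cG}\bigl|\E_\mu\psi(d(\G,H))-\E_\nu\psi(d(\G,H))\bigr|\leq\frac2{\sqrt{2^m-1}}.
$$
\end{enumerate}
\end{theorem}

Part c) applies to $(d/m)^\beta$ and to $e^{-\lambda d}$. These transformations determine the law, but their inversion is exponentially ill conditioned in the number of links. Part a) gives a test that detects any fixed difference in a parity from a number of observations polynomial in $n$.

\begin{corollary}[Two sample test]\label{test}
Let $\hat D_3$ and $\hat D_3'$ be the empirical depths of two i.i.d.\ samples of size $\ell$ from $\mu$ and $\nu$. For $0<\alpha<1$ put $\eps_\ell=m\sqrt{\log(4\cdot8^m/\alpha)/(2\ell)}$. The test that rejects $\mu=\nu$ when $\|\hat D_3-\hat D_3'\|_\infty>2\eps_\ell$ has level at most $\alpha$ and is consistent against every alternative. Its power is at least $1-\alpha$ if $|\hat\mu(S)-\hat\nu(S)|>24\sqrt{|S|}\,\eps_\ell$ for some $S$.

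For stationary ergodic sequences, the statistic converges almost surely to a limit that is zero if and only if $\mu=\nu$.
\end{corollary}

\section{Other distances between networks}

Applications may call for distances that involve degrees or spectra, or for edit costs that depend on the current network. To cover all of them, let $\cX$ be a finite set with at least two elements, and let $d:\cX\times\cX\to[0,\infty)$ be any function that vanishes exactly on the diagonal. The depth of order $k$ and the determining order are defined as before, the additive constant being irrelevant. A \textit{ball} is a set $\{y:d(x,y)\leq t\}$ with $t\geq0$. The balls \textit{shatter} a set if each of its subsets is its intersection with some ball.

\begin{theorem}[Determining order of an arbitrary distance]\label{general}
Suppose that two different laws on $\cX$ have the same depth of order $k\geq1$. Then the balls shatter a set of $k+1$ points, and the two laws give different masses to at least $\binom{k+2}{\lfloor(k+2)/2\rfloor}$ points. Consequently, the largest determining order over all metrics on $\cG$ satisfies
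$$
m\leq\max_d\kappa\leq m+\tfrac12\log_2(m+1).
$$
\end{theorem}

In particular, for any distance, two different empirical laws based on $\ell$ observations each are distinguished by the depth of order $\log_2\ell+\frac12\log_2\log_2\ell+O(1)$.

\section{Discussion}

The $L^1$--depth is enough to find the median network, but it carries no information on the dependence between links. Its version of order $k$ determines the law with the same distance. For costs in a fixed range, $k$ is bounded, so each evaluation remains linear in the number of links.

Three points are left open. The proof of Theorem \ref{free} uses compactness and gives no value for $k_0(\rho)$, and we do not know whether the logarithmic lower bound is the true growth. We do not know whether the term $\frac12\log_2(m+1)$ in Theorem \ref{general} is needed. Finally, the statistic in Corollary \ref{test} is a maximum over all triples of networks. We claim neither an efficient algorithm for it nor optimality of the sample size.

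\appendix
\section{Proofs}

In the lemmas, $E$ may be any finite set of links.

\subsection{Reduction to parities}
Let $\bU$ be uniform on $\cG$. Expectations without a subscript refer to $\bU$. For $S\neq\emptyset$ define
$$
a_\cH(S)=\E\bigl(\chi_S(\bU)\,d(\bU,\cH)\bigr),\qquad k(S)=\min\{|\cH|:a_\cH(S)\neq0\}.
$$
For $A\subset E$ put
$$
X_A(G)=\sum_{e\in A}c_e\chi_{\{e\}}(G)=d(G,A)-d(G,\emptyset),\qquad T_A(t)=\E\bigl(\chi_A\one(X_A>t)\bigr).
$$
Thus $T_\emptyset=\one_{(-\infty,0)}$ and $T_{\{e\}}=\frac12\one_{[-c_e,c_e)}$.

\begin{lemma}\label{parity}
\hfill
\begin{enumerate}
\item[a)] $D_k^\mu=D_k^\nu$ if and only if $\hat\mu(S)=\hat\nu(S)$ whenever $k(S)\leq k$. Hence $\kappa=\max_Sk(S)$.
\item[b)] If $|S|\geq2$ and $\cH=\{A_1,\dots,A_k\}$, where the $A_j$ are pairwise disjoint, possibly empty, and have union $S$, then
\begin{equation}\label{star}
a_\cH(S)=\int_\R\prod_{j=1}^kT_{A_j}(t)\,dt.
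\end{equation}
\item[c)] $k(S)\leq|S|$. Also $k(S)\geq2$ if $|S|\geq2$, and $k(S)\geq3$ if $|S|\geq3$ is odd.
\item[d)] If every cost occurs an even number of times in $S$, then $k(S)=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Since $d(G,U\sd\cH)=d(G\sd U,\cH)$, we have for $|\cH|\leq k$
\begin{equation}\label{average}
\E\bigl(\chi_S(\bU)\,D_k^\mu(\bU\sd\cH)\bigr)=-a_\cH(S)\,\hat\mu(S).
\end{equation}
This gives one implication. The other follows by expanding $d(\cdot,\cH)$ in the basis $\chi_S$. The laws \eqref{pm} then give the formula for $\kappa$.

b) We have $d(G,\cH)=d(G,\emptyset)+\min_jX_{A_j}(G)$, and the first term is orthogonal to $\chi_S$. For $L>c(S)$, the second equals $-L+\int_{-L}^\infty\prod_j\one(X_{A_j}>t)\,dt$. Multiply by $\chi_S=\prod_j\chi_{A_j}$ and use independence. The product of the $T_{A_j}$ vanishes below $-L$ because some $A_j$ is nonempty.

c) The function $d(\cdot,H)$ is a constant plus $\sum_e\pm\frac12c_e\chi_{\{e\}}$. So $k(S)=1$ exactly when $|S|=1$. For larger $S$, the partition into single links gives a positive value in \eqref{star}. Finally,
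$$
2\,d(G,\{H,H'\})=d(G,H)+d(G,H')-|d(G,H)-d(G,H')|.
$$
The last term is unchanged when $G$ is replaced by $E\setminus G$. It is therefore orthogonal to $\chi_S$ when $|S|$ is odd.

d) Split $S$ into two sets $A,A'$ with the same list of costs. Then \eqref{star} equals $\int T_A^2$. This is positive, since $T_A=2^{-|A|}$ just below $c(A)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{low}]
The parities with $|S|=1$ are equivalent to the link probabilities. The $\chi_S$ with $|S|$ even span the functions invariant under complementation, so these parities are equivalent to the law of $\{\G,E\setminus\G\}$. All the assertions now follow from Lemma \ref{parity}.
\end{proof}

\subsection{Isolation of a network}
For families $\cI$ and $\cO\neq\emptyset$ define
$$
\Psi_{\cI,\cO}(G)=\Bigl(\min_{H\in\cO}d(G,H)-\max_{H\in\cI}d(G,H)\Bigr)_+,
$$
where the maximum over an empty family is zero. It is the integral over $t\geq0$ of $\prod_{H\in\cO}\one(d(G,H)>t)\prod_{H\in\cI}\bigl(1-\one(d(G,H)>t)\bigr)$. Expanding the second product gives
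\begin{equation}\label{ie}
\Psi_{\cI,\cO}(G)=\sum_{\cJ\subset\cI}(-1)^{|\cJ|}\,d(G,\cO\cup\cJ).
\end{equation}
For $|\cI|=1$ this is the function supported on a Voronoi cell that is used by \citet{lp}. With equal costs, such a cell reduces to one network only if $|\cO|\geq m/2$, because each member of $\cO$ removes at most two neighbors of the center. Larger families $\cI$ allow a logarithmic number of networks.

\begin{lemma}\label{isolate}
Let $R\subset E$ be nonempty, with least cost $\gamma$. There are nonempty families $\cI,\cO$ of subsets of $R$ such that
\begin{equation}\label{iso}
\Psi_{\cI,\cO}(G)=\gamma\,\one(G\cap R=\emptyset)\quad\text{for all }G\in\cG,
\end{equation}
with $|\cI|\leq|\cO|$ and $|\cI|+|\cO|\leq\min\{|R|+1,\ 3+\log_\phi(c(R)/\gamma)\}$.

Moreover, let $\alpha=\max_{H\in\cI}c(H)$. If $|R|\to\infty$ with costs in a fixed interval $[1,\rho]$, then $\alpha\to\infty$ and $c(R)-\alpha\to\infty$.
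\end{lemma}

\begin{proof}
List the links of $R$ by increasing cost. We construct initial segments $R_1\subset\dots\subset R_T=R$, and for each $t$ families of subsets of $R_t$ that satisfy \eqref{iso} for $R_t$. Links outside $R_t$ add the same amount to all the distances, so only $G\subset R_t$ has to be checked. Let $B_t=R_t\setminus R_{t-1}$, let $b_t$ be the least cost in $B_t$, and let $\alpha_t$ be the largest cost of a member of $\cI$ at stage $t$. By \eqref{iso} at $G=\emptyset$, the least cost of a member of $\cO$ is $\alpha_t+\gamma$.

At the first stage, $R_1=B_1$ consists of the first link, $\cI=\{\emptyset\}$, $\cO=\{R_1\}$ and $\alpha_1=0$.

Suppose that $R_t\neq R$. Replace each member of the two families by its complement in $R_t$, and exchange the families. Since $d(G,R_t\setminus H)=c(R_t)-d(G,H)$ for $G,H\subset R_t$, the function $\Psi$ is unchanged. The largest cost in $\cI$ is now
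\begin{equation}\label{alpha}
\alpha_{t+1}=c(R_t)-\alpha_t-\gamma\in[0,c(R_t)].
\end{equation}
Let $b=b_{t+1}$ be the cost of the next link. Let $B_{t+1}$ be the longest run of links, starting with that one, whose cost is at most $\alpha_{t+1}+2b$. Form a network $H^*$ from $B_{t+1}$ by adding links of $R_t$ one at a time, stopping as soon as the cost is at least $\alpha_{t+1}+b$. This happens at the latest when all of $R_t$ has been added. Each added link costs at most $b$, so
$$
\alpha_{t+1}+b\leq c(H^*)\leq\alpha_{t+1}+2b.
$$
Add $H^*$ to $\cO$, and let $G\subset R_{t+1}$. If $G$ meets $R_t$, then $\Psi(G)$ was zero and remains zero. If $\emptyset\neq G\subset B_{t+1}$, then $c(G)\geq b$, and
$$
d(G,H^*)=c(H^*)-c(G)\leq\alpha_{t+1}+c(G)=\max_{H\in\cI}d(G,H).
$$
So again $\Psi(G)=0$. Finally, $\Psi(\emptyset)$ remains equal to $\gamma$ because $b\geq\gamma$. This completes the step.

At the end $|\cI|+|\cO|=T+1\leq|R|+1$, and $|\cO|-|\cI|\in\{0,1\}$ by induction. Put $x_t=\alpha_t+b_t$, so that $x_1,x_2\geq\gamma$. For $2\leq t<T$, equation \eqref{alpha} gives $\alpha_{t+1}=\alpha_{t-1}+c(B_t)$. The maximality of $B_t$ gives $c(B_t)+b_{t+1}>\alpha_t+2b_t$. Hence
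$$
x_{t+1}>\alpha_{t-1}+\alpha_t+2b_t\geq x_{t-1}+x_t,
$$
and $x_t\geq\gamma\phi^{t-2}$. Since $x_T\leq c(R)$, the logarithmic bound follows.

If the costs lie in $[1,\rho]$, then $c(R_{t+1})\leq2c(R_t)+2\rho$, so $|R|\to\infty$ forces $T\to\infty$. The last assertion follows from $\alpha_t\geq\phi^{t-2}-\rho$ and $c(R)-\alpha_T\geq\alpha_{T-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{inversion}]
Take $R=E$, evaluate \eqref{ie} and \eqref{iso} at $\G\sd G$, and take expectations under $\mu$. The constant $m$ cancels because $\cI\neq\emptyset$. The number of terms is $2^{|\cI|}\leq2^{(3+\log_\phi\Delta)/2}\leq3\Delta^{3/4}$, since $\phi^3>4$.
\end{proof}

\subsection{An integral criterion}
We now isolate only a part $R$ of $S$, and treat the other links by Fourier analysis. Let $\gamma,\alpha,\cI,\cO$ be as in Lemma \ref{isolate}. Let $\Theta$ be the set of real $\theta$ such that $\alpha+\theta$ and $\alpha+\theta+\gamma$ are both costs of subsets of $R$. Note that $0\in\Theta$. For $y\in\R^p$ define
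$$
w(y)=\int_0^\gamma\prod_{j=1}^p\one(t-\gamma<y_j\leq t)\,dt=\bigl(\gamma-\operatorname{diam}\{0,y_1,\dots,y_p\}\bigr)_+.
$$
This function is even, continuous and compactly supported. Integrating first in $y$, we find its Fourier transform
$$
\hat w(u)=\prod_{j=0}^ps(u_j),\qquad\text{where } s(x)=\frac{2\sin(\gamma x/2)}x\ \text{ and }\ u_0=u_1+\dots+u_p.
$$
It is bounded by a multiple of $V(u)=\prod_{j=0}^p(1+|u_j|)^{-1}$, which is integrable on $\R^p$. Indeed, if $V_j$ is the product without the $j$th factor, then $V$ is the geometric mean of the $p+1$ integrable functions $V_j^{(p+1)/p}$.

\begin{lemma}\label{criterion}
Let $\emptyset\neq R\subset S$ and suppose that $k(S)>|\cI|+|\cO|+p$. For each $e\in S\setminus R$, let $g_e:\R^p\to\R$ be a linear combination of the functions $y\mapsto\sin(\sum_{j\in J}y_j)$, $J\subset\{1,\dots,p\}$. Then
\begin{equation}\label{vanish}
\int_{\R^p}\hat w(u)\,e^{iu\cdot\theta}\prod_{e\in S\setminus R}g_e(c_eu)\,du=0\qquad\text{for all }\theta\in\Theta^p.
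\end{equation}
\end{lemma}

\begin{proof}
Take any sets $A_1,\dots,A_p\subset S\setminus R$ and $Q_1,\dots,Q_p\subset R$, and write $c(Q_j)=\alpha+\theta_j$. Let $\cO'$ be $\cO$ together with the networks $A_j\cup Q_j$. If $G$ meets $R$, then $\Psi_{\cI,\cO'}(G)=0$. Otherwise $d(G,A_j\cup Q_j)=c(G)+\alpha+\theta_j+X_{A_j}(G)$. Therefore
$$
\Psi_{\cI,\cO'}(G)=\one(G\cap R=\emptyset)\int_0^\gamma\prod_{j=1}^p\one\bigl(X_{A_j}(G)+\theta_j>t\bigr)\,dt.
$$
By \eqref{ie} and the hypothesis, this function is orthogonal to $\chi_S$. So the integral is orthogonal to $\chi_{S\setminus R}$.

For $\theta\in\Theta^p$ we may use either $\theta_j$ or $\theta_j+\gamma$ in each coordinate. Taking the difference in every coordinate gives $\E\bigl(\chi_{S\setminus R}\,w(X+\theta)\bigr)=0$, where $X=(X_{A_1},\dots,X_{A_p})$. By independence,
$$
\E\bigl(\chi_{S\setminus R}\,e^{iu\cdot X}\bigr)=\prod_{e\in S\setminus R}i\sin\Bigl(c_e\sum_{j:\,e\in A_j}u_j\Bigr).
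$$
Fourier inversion now gives \eqref{vanish} when each $g_e$ is a single sine. The set $\{j:e\in A_j\}$ can be chosen freely for each link, so the general case follows by multilinearity.
\end{proof}

\subsection{Determining order of the edit distance}

\begin{proof}[Proof of Theorem \ref{explicit}]
Lemma \ref{parity} gives $3\leq\kappa\leq m$. Fix $S\neq\emptyset$, and let $R\subset S$ contain one link for each cost that occurs an odd number of times in $S$. If $R=\emptyset$, then $k(S)=2$. Otherwise take $p=1$, $\theta=0$ and $g_e=\sin$. The links of $S\setminus R$ come in pairs of equal cost, and $\hat w=s^2$. So the integrand in \eqref{vanish} is positive almost everywhere, and Lemma \ref{criterion} forces $k(S)\leq|\cI|+|\cO|+1$. Since $|R|\leq r$ and $c(R)/\gamma\leq\Lambda$, the upper bounds follow from Lemma \ref{isolate}.

For sharpness, suppose that $E$ is the disjoint union of $E'$ and $E''$, and that all links of $E''$ have the same cost $L\geq c(E')$. Write $k'$ for the function $k$ of the link set $E'$. We claim that
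\begin{equation}\label{step}
k(S\cup\{e\})\geq k'(S)+1\qquad\text{for }\emptyset\neq S\subset E',\ e\in E''.
\end{equation}
Use primes for intersections with $E'$ and $E''$. Let $\cH(G'')$ consist of the members of $\cH$ that minimize $|G''\sd H''|$. Since $L\geq c(E')$,
$$
d(G,\cH)=L\min_{H\in\cH}|G''\sd H''|+\min_{H\in\cH(G'')}d(G',H').
$$
Suppose that $|\cH|\leq k'(S)$. Multiply by $\chi_S(G')$ and average over $G'$. The first term gives zero. The second gives zero unless $\cH(G'')=\cH$, and in that case it gives a number that does not depend on $G''$. The set of $G''$ with $\cH(G'')=\cH$ is invariant under complementation in $E''$, which changes the sign of $\chi_{\{e\}}$. Hence $a_\cH(S\cup\{e\})=0$, and \eqref{step} holds.

The case $r=1$ is already settled. For $r\geq2$, give cost $1$ to $q=\min\{3,m-r+1\}$ links. Give each of the costs $3\cdot2^j$, $0\leq j\leq r-3$, to one link, and give cost $3\cdot2^{r-2}$ to all the remaining links. Each value is at least the total cost of the cheaper links. Within the $q$ cheapest links, the full set has $k'=q$ by Lemma \ref{parity} c). Applying \eqref{step} $r-1$ times gives $\kappa\geq q+r-1=\min\{r+2,m\}$. Here $\Lambda=3\cdot2^{r-1}-2<2^{r+1}$.
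\end{proof}

\subsection{Costs in a fixed range}
When the costs are all different, the product $\prod_e\sin(c_eu)$ oscillates and can be exponentially small on bounded sets. We choose the functions $g_e$ so that all the factors attain their maximum modulus at a common point. We then localize at the points of maximum modulus, as is usual for convolution powers of complex functions \citep[see for instance][]{dsc}.

\begin{lemma}\label{peak}
For $\tau\in[\pi/3,2\pi/3]$ let $Z_\tau=\pm(\tau,\tau)+2\pi\Z^2$. There is a linear combination $f_\tau$ of $\sin y_1$, $\sin y_2$ and $\sin(y_1+y_2)$ such that, for all $y\in\R^2$,
$$
|f_\tau(y)|\leq\exp\bigl(-\eta\operatorname{dist}(y,Z_\tau)^2\bigr),\qquad f_\tau(y)\geq1-C|y-(\tau,\tau)|^2,
$$
where $\eta,C>0$ do not depend on $\tau$.
\end{lemma}

\begin{proof}
Put $\lambda=-\cos\tau/\cos2\tau$, so that $|\lambda|\leq1$ and $\lambda\cos\tau\geq0$. With $y=(x+z,x-z)$, let
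$$
f(y)=\sin y_1+\sin y_2+\lambda\sin(y_1+y_2)=2\sin x\,(\cos z+\lambda\cos x).
$$
For fixed $x$ this is either zero or a nonconstant affine function of $\cos z$. So $|f|$ is maximal only where $\cos z=\pm1$, that is, where $y_1\equiv y_2$ modulo $2\pi$.

On the diagonal, $h(x)=f(x,x)$ is odd, nonnegative on $[0,\pi]$, and zero at $0$ and $\pi$. Its derivative is $2(2\lambda\xi^2+\xi-\lambda)$ with $\xi=\cos x$. One root is $\xi=\cos\tau\in[-1/2,1/2]$. If $\lambda\neq0$ the product of the roots is $-1/2$, so the other root has modulus at least one. Thus $\tau$ is the only critical point of $h$ in $(0,\pi)$, and $|f|$ is maximal exactly on $Z_\tau$.

At $(x,z)=(\tau,0)$ the Hessian is diagonal, with negative entries $-2\sin\tau\,(1+4\lambda\cos\tau)$ and $-2\sin\tau$. Take $f_\tau=f/h(\tau)$. The bounds follow from Taylor's formula, periodicity and compactness of the range of $\tau$.
\end{proof}

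\begin{proof}[Proof of Theorem \ref{free}]
The costs in the proof of Theorem \ref{explicit}, with $r\geq2$ and $m\geq r+2$, have ratio $3\cdot2^{r-2}$ and $\kappa=r+2$. Together with $\kappa\geq3$, this gives the lower bound.

Suppose that the upper bound fails. After rescaling, there is a sequence of link sets with costs in $[1,\rho]$, and subsets $S$ with $k(S)\to\infty$. Then also $|S|\to\infty$. We omit the index of the sequence and pass to subsequences freely, so that all bounded parameters converge. Limits carry the mark $\infty$. Let $e_0$ be a cheapest link of $S$ and let $\gamma$ be its cost.

We may assume that, for each open interval with rational endpoints, the number of links of $S$ with cost in the interval either stays bounded or tends to infinity. Let $K$ be the set of points all of whose neighborhoods contain a number of costs that tends to infinity. By compactness, $K$ is nonempty, and only boundedly many links of $S$ have costs outside any given neighborhood of $K$.

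\smallskip
\textit{Step 1: Blocks.} We will choose $R\subset S$ with $e_0\in R$ and $|R|=o(k(S))$. We will split $S\setminus R$ into a fixed number of blocks $B$, each of even size $N=N_B\to\infty$. Each block receives its own coordinates in Lemma \ref{criterion}, in one of two ways.

A \textit{linear block} has one coordinate, $g_e=\sin$, and the signed measure
$$
M_B(du)=\sqrt N\prod_{e\in B}\sin(c_eu)\,du.
$$
A \textit{planar block} has two coordinates and a reference value $a$ with $c_e/a\in[2/3,4/3]$ for all $e\in B$. We put $\tau_e=\pi c_e/(2a)$, $g_e=f_{\tau_e}$ and
$$
M_B(du)=N\prod_{e\in B}f_{\tau_e}(c_eu)\,du,\qquad v=v_B=\frac\pi{2a}(1,1).
$$

We have $|\sin y|\leq\exp\bigl(-\frac12\operatorname{dist}(y,\pi/2+\pi\Z)^2\bigr)$, and Lemma \ref{peak} gives the analogous bound in the plane. H\"older's inequality gives
$$
\int_Q\prod_{e\in B}|g_e(c_eu)|\,du\leq\prod_{e\in B}\Bigl(\int_Q|g_e(c_eu)|^N\,du\Bigr)^{1/N}.
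$$
It follows that $|M_B|(Q)\leq C(\rho)$ for every unit interval or unit square $Q$. So we may assume that $M_B$ converges vaguely to a signed measure $M_B^\infty$. This measure is symmetric because $N$ is even.

For a planar block, $c_ev=(\tau_e,\tau_e)$ for every $e\in B$. On a ball of fixed radius around $v$, the density of $M_B$ therefore lies between $Ne^{-C'N|u-v|^2}$ and $Ne^{-\eta N|u-v|^2}$. Hence $M_B^\infty$ has atoms of the same positive mass at $\pm v_\infty$.

The total number $p$ of coordinates is fixed, and $|\cI|+|\cO|\leq|R|+1=o(k(S))$. So Lemma \ref{criterion} eventually applies. The integrable function $V$ varies by a bounded factor on unit cubes, so the bound on $|M_B|$ controls the tails uniformly, and we can pass to the limit in the normalized identity \eqref{vanish}. With $M^\infty=\bigotimes_BM_B^\infty$ we obtain
\begin{equation}\label{limit}
\Gamma(\theta):=\int\hat w_\infty(u)\,e^{iu\cdot\theta}\,M^\infty(du)=0
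\end{equation}
whenever $\theta$ is a limit of points of the sets $\Theta^p$.

\smallskip
\textit{Step 2: The set $K$ is infinite.} We choose $R$ so that \eqref{limit} holds for all $\theta$. Given $\eps>0$, take two points of $K$ at a distance $\delta\in(0,\eps/2)$, and let $q=\lceil2\rho/\delta\rceil$. Eventually $S\setminus\{e_0\}$ contains $q$ disjoint pairs of links whose cost differences lie in $(\delta/2,\eps)$. Suppose that $R$ contains them. By choosing one link from each pair, we obtain sums that cross an interval of length at least $\rho$ in steps smaller than $\eps$. Now add the other links of $R\setminus\{e_0\}$ one at a time. This shows that the costs of subsets of $R\setminus\{e_0\}$ are $\eps$--dense in $[q\rho,\ c(R)-(2q+1)\rho]$. Each such cost belongs to $\alpha+\Theta$, because $e_0$ can be added.

Let $R$ consist of $e_0$ and these pairs for $\eps=1,1/2,\dots,1/j$, where $j\to\infty$ so slowly that $|R|=o(k(S))$. Group the other links of $S$ by the intervals $[2^i,2^{i+1})$ that contain their costs. Move into $R$ the groups of bounded size, and one link from each remaining group of odd size. Some group remains, since $|S|\geq k(S)$. Make each remaining group a planar block, with $a=3\cdot2^{i-1}$. Since $|R|\to\infty$, Lemma \ref{isolate} gives $\alpha\to\infty$ and $c(R)-\alpha\to\infty$. So every real number is a limit of points of $\Theta$. By \eqref{limit}, the finite signed measure $\hat w_\infty M^\infty$ has zero Fourier transform, and therefore vanishes.

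Order the blocks by increasing $a$, and let $u^*=(v_{B_1},-v_{B_2},v_{B_3},\dots)$. This is an atom of $M^\infty$. All its coordinates, and their sum, have modulus at most $\pi/\min a\leq4\pi/(3\gamma_\infty)$. Since $s_\infty$ has no zero of modulus less than $2\pi/\gamma_\infty$, we have $\hat w_\infty(u^*)\neq0$. This is a contradiction.

\smallskip
\textit{Step 3: The set $K$ is finite.} Take neighborhoods of the points of $K$ that shrink sufficiently slowly. Put into $R$ the link $e_0$, the links with costs outside these neighborhoods, and at most one more link per neighborhood to make the sizes even. Then $|R|=o(k(S))$, and $S\setminus R$ splits into blocks whose costs converge uniformly to points of $K$. For each block, let $a\geq\gamma$ be its mean cost and let $\sigma^2=\sum_{e\in B}(c_e-a)^2$. For all vectors $y,z$,
\begin{equation}\label{variance}
\sum_{e\in B}|c_ey-z|^2=N|ay-z|^2+\sigma^2|y|^2.
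\end{equation}
We may assume that, in each block, $\sigma$ either tends to infinity or converges. In both cases we identify $M_B^\infty$, and the periodic signed measure $\omega_B$ whose Fourier series is $\int e^{iu\cdot y}M_B^\infty(du)$.

If $\sigma\to\infty$, make the block planar with reference value $a$. Let $u^*\neq\pm v_\infty$. If $a_\infty u^*\notin Z_{\pi/2}$, the density of $M_B$ tends to zero uniformly near $u^*$. Otherwise $a_\infty(u^*\mp v_\infty)=z$ for one choice of sign and some nonzero $z\in2\pi\Z^2$. For $u$ near $u^*$ and $y=u\mp v$, we then have $\operatorname{dist}(c_eu,Z_{\tau_e})=|c_ey-z|$, and $|y|$ is bounded below. By Lemma \ref{peak} and \eqref{variance}, the mass of $|M_B|$ near $u^*$ is $O(e^{-\eta'\sigma^2})$ for some $\eta'>0$. Thus $M_B^\infty$ consists only of its two atoms at $\pm v_\infty$, and $\omega_B$ is a positive multiple of
$$
\cos\bigl(\pi(y_1+y_2)/(2a_\infty)\bigr)\,dy.
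$$
Its mass on the square $(t-\gamma_\infty,t]^2$ is a positive multiple of $\cos\bigl(\pi(t-\gamma_\infty/2)/a_\infty\bigr)$. This is positive for $0<t<\gamma_\infty$, since $\gamma_\infty\leq a_\infty$.

If $\sigma\to\sigma_\infty<\infty$, make the block linear. Away from the odd multiples of $\pi/(2a_\infty)$, the density of $M_B$ tends to zero locally uniformly. For odd $j$, substitute $u=j\pi/(2a)+\xi/(a\sqrt N)$. As $N$ is even, the product of sines equals $\prod_e\cos(c_eu-j\pi/2)$. For fixed $\xi$ the arguments tend to zero uniformly in $e$. By \eqref{variance}, the product tends to
$$
\exp\Bigl(-\frac{\xi^2}2-\frac{\sigma_\infty^2}2\Bigl(\frac{j\pi}{2a_\infty}\Bigr)^2\Bigr),
$$
and for $u$ in a fixed small neighborhood of $j\pi/(2a)$ it is dominated by $e^{-\xi^2/2}$. So $M_B^\infty$ has atoms at the points $u=j\pi/(2a_\infty)$, $j$ odd, with masses proportional to $e^{-\sigma_\infty^2u^2/2}$, and no other mass. By Poisson summation, $\omega_B$ is a positive multiple of
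$$
\sum_{l\in\Z}(-1)^l\,\mathcal N(2la_\infty,\sigma_\infty^2),
$$
where $\mathcal N$ denotes the normal law. On $(-a_\infty,a_\infty)$ this is the unit mass at zero if $\sigma_\infty=0$. Otherwise, by the reflection principle, it is the distribution at time $\sigma_\infty^2$ of a Brownian motion started at zero and killed at $\pm a_\infty$, which has a positive density. For $0<t<\gamma_\infty$, the interval $(t-\gamma_\infty,t]$ contains zero and lies in $(-a_\infty,a_\infty)$. It therefore has positive $\omega_B$--mass.

Let $\omega=\bigotimes_B\omega_B$. The function $w_\infty*\omega$ is continuous and periodic. Its Fourier coefficients are the numbers $\hat w_\infty(u)M^\infty(\{u\})$, which are absolutely summable. Evaluating it at zero gives
$$
\Gamma(0)=\int w_\infty\,d\omega=\int_0^{\gamma_\infty}\prod_B\omega_B\bigl((t-\gamma_\infty,t]^{p_B}\bigr)\,dt>0,
$$
where $p_B$ is the number of coordinates of $B$. Since $0\in\Theta$, this contradicts \eqref{limit}.
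\end{proof}

\subsection{Stability and testing}
Put $\beta_j=2^{-j}\binom j{\lfloor j/2\rfloor}$. We use the standard bounds
\begin{equation}\label{binomial}
(2j+2)^{-1/2}\leq\beta_j\leq(j+1)^{-1/2},\qquad j\geq0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{stable}]
Let $|A|=q\geq1$. For $0\leq j\leq q-1$ and $q-2j-2\leq t<q-2j$,
$$
T_A(t)=2^{-q}\sum_{i=0}^j(-1)^i\binom qi=(-1)^j\,2^{-q}\binom{q-1}j,
$$
and $T_A$ vanishes elsewhere. Hence $\|T_A\|_1=1$ and $\|T_A\|_\infty=\beta_{q-1}/2$. If $q$ is odd, then $T_A$ is constant on $[-1,1)$, with modulus $\beta_{q-1}/2$.

a) The case $S=\emptyset$ is trivial. By \eqref{average}, it suffices to find $\cH$ with $|\cH|\leq3$ and $|a_\cH(S)|\geq1/(6\sqrt{|S|})$. If $|S|=1$, one network gives $1/2$. If $|S|$ is even, apply \eqref{star} to a partition with sizes $|S|-1$ and $1$, which gives $\beta_{|S|-2}/2$. If $|S|\geq3$ is odd, the sizes $|S|-2,1,1$ give $\beta_{|S|-3}/4$. By \eqref{binomial}, both values are at least $1/(4\sqrt{2|S|})$.

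b) For the laws $\mu_E^\pm$, the parities at $E$ differ by $2$ and the depths at $\cH$ differ by $2|a_\cH(E)|$. So it suffices to prove that $|a_\cH(E)|\leq m^{-1/2}$ for any three networks, with repetitions allowed. Take their symmetric differences with the network formed by the links present in at least two of them. This changes at most the sign of $a_\cH(E)$, and it produces disjoint sets, which we order so that $|A_1|\geq|A_2|\geq|A_3|$.

A link outside their union contributes additively to $d(\cdot,\cH)$, and then $a_\cH(E)=0$. Otherwise \eqref{star} applies and $|A_1|\geq m/3$. If $A_2\neq\emptyset$, then
$$
|a_\cH(E)|\leq\|T_{A_1}\|_\infty\|T_{A_2}\|_1\leq\tfrac12\sqrt{3/m}.
$$
If $A_2=\emptyset$, then $a_\cH(E)=\int_{-\infty}^0T_E$. Up to zero, the steps of $T_E$ have length two, alternate in sign and increase in modulus, and the last one may be cut short. So the integral has modulus at most $2\|T_E\|_\infty\leq m^{-1/2}$.

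c) By Parseval's identity, some $S\neq\emptyset$ satisfies $|\E(\chi_S(\bU)\psi(|\bU|))|\leq(2^m-1)^{-1/2}$. Replacing $|\bU|$ by $d(\bU,H)$ changes at most the sign. Take the laws $\mu_S^\pm$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{test}]
There are at most $8^m$ families $\cH$, and $0\leq d(\G,\cH)\leq m$. By Hoeffding's inequality and a union bound, with probability at least $1-\alpha$ both empirical depths are uniformly within $\eps_\ell$ of their population versions. This gives the level, and Theorem \ref{stable} a) gives the power. By the ergodic theorem, the statistic converges almost surely to $\|D_3^\mu-D_3^\nu\|_\infty$. By Theorem \ref{explicit}, this limit is positive when $\mu\neq\nu$. Since $\eps_\ell\to0$, consistency follows.
\end{proof}

\subsection{Determining order of an arbitrary distance}
The first part of the argument adapts the inclusion--exclusion method used for null designs by \citet{fp}.

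\begin{proof}[Proof of Theorem \ref{general}]
Let $\zeta=\mu-\nu$ be the difference of the two laws. For nonempty $\cH\subset\cX$ put $F(\cH)=\sum_x\zeta(x)\,d(x,\cH)$. If $\zeta(x)\neq0$, then
$$
F(\cX\setminus\{x\})=\zeta(x)\,d(x,\cX\setminus\{x\})\neq0.
$$
So we can choose $\cH$ of least size $q$ with $F(\cH)\neq0$, and $q\geq k+1$ by hypothesis. Identity \eqref{ie} holds for any nonnegative $d$. By minimality, every proper subset $\cI$ of $\cH$ satisfies
$$
\sum_x\zeta(x)\,\Psi_{\cI,\cH\setminus\cI}(x)=(-1)^{|\cI|}F(\cH).
$$
Hence there is a point $x_\cI$ such that $\Psi_{\cI,\cH\setminus\cI}(x_\cI)>0$ and $\zeta(x_\cI)$ has the sign of $(-1)^{|\cI|}F(\cH)$. The first condition implies that some ball centered at $x_\cI$ meets $\cH$ exactly in $\cI$. A large ball contains all of $\cH$, so $\cH$ is shattered.

Balls with the same center are nested, so different sets $\cI$ of the same size have different points $x_\cI$. Sets of consecutive sizes also have different points, because the signs of $\zeta$ are opposite. Take the sizes $j-1$ and $j$, where $j=\lfloor(q+1)/2\rfloor\leq q-1$. The support of $\zeta$ then has at least
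$$
\binom q{j-1}+\binom qj=\binom{q+1}{\lfloor(q+1)/2\rfloor}\geq\binom{k+2}{\lfloor(k+2)/2\rfloor}
$$
points.

Now let $\cX=\cG$ and $\kappa\geq2$. Taking $k=\kappa-1$ and using \eqref{binomial}, we get $2^{\kappa+1}\leq2^m\sqrt{2\kappa+4}$, that is,
$$
\kappa\leq m+\tfrac12\log_2(1+\kappa/2).
$$
Since $1+\kappa/2\leq2^{\kappa-1}$, this gives $\kappa\leq2m-1$. Substituting this back gives the upper bound. The lower bound is the case $r=m$ of Theorem \ref{explicit}.
\end{proof}

\end{document}
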